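\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=25truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Strong corks from two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mukohara's theorem on the strong corks $Z_{m,n}$ and their linear combinations. This family contains the cork boundaries of Auckly--Kim--Melvin--Ruberman and of Tange. The proof uses the fact that the surgery links are two-bridge links. One symmetric Rolfsen twist produces all the required cobordisms, and they are simply connected because the attaching circle is the commutator of two generators of the link group. As in the original proof, the obstruction is the invariant $r_0$ of Alfieri, Dai, Mallick, and Taniguchi.
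\end{abstract}

\maketitle

\section{Introduction}

A \emph{cork} is a compact contractible 4-manifold with a boundary diffeomorphism that has no smooth extension to the interior. The first one was found by Akbulut \cite{Akb}. Lin, Ruberman, and Saveliev \cite{LRS} showed that Akbulut's involution extends over no homology ball at all, and cork boundaries with this property are called \emph{strong corks}. Some corks are not strong \cite{HP}. Many strong ones have been detected by Heegaard Floer homology \cite{DHM} and by instanton Floer homology \cite{ADMT,DMT}.

Two infinite families of corks begin with Akbulut's example:
\begin{enumerate}
\item the corks $C_n$ of Auckly, Kim, Melvin, and Ruberman \cite{AKMR}, which were shown to be strong for odd $n$ in \cite{DHM};
\item the corks $C(m)$ of Tange \cite{Tan}.
\end{enumerate}
Mukohara \cite{Muk} placed their boundaries in one family $(Z_{m,n},\tau)$, with $Z_{1,n}=\partial C_n$ and $Z_{m,1}=\partial C(m)$, and proved that every member is strong. The family is described in Section~\ref{sec:links}.

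\subsection{Main results}

We give a simpler proof of the main theorem of \cite{Muk}. Let $\N=\{1,2,\dots\}$. Write $(m,n)<(m',n')$ when $m\le m'$, $n\le n'$, and the two pairs are different.

\begin{theorem}[{Mukohara \cite[Theorem 1.2]{Muk}}]\label{main}
Let all indices lie in $\N$.
\begin{enumerate}
\item For $(m,n)<(m',n')$, there is a simply-connected, equivariant, negative-definite cobordism from $(Z_{m',n'},\tau)$ to $(Z_{m,n},\tau)$.
\item Each $(Z_{m,n},\tau)$ satisfies $r_0(Z_{m,n},\tau)<\infty$ and is a strong cork.
\item If $(m_1,n_1)<\dots<(m_k,n_k)$ and the integers $a_1,\dots,a_k$ are not all zero, then
\[
(a_1Z_{m_1,n_1}\#\cdots\#a_kZ_{m_k,n_k},\tau)
\]
is a strong cork. In particular, this holds for the sequences $Z_{1,n},\dots,Z_{k,n}$ and $Z_{m,1},\dots,Z_{m,k}$.
\end{enumerate}
\end{theorem}

Part (3) is stated in \cite{Muk} for the last two sequences. Using a general increasing sequence lets us treat both at once.

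Parts (2) and (3) follow formally from part (1) and the results of \cite{ADMT}, so the work lies in constructing the cobordisms and showing that they are simply connected. In \cite{Muk}, the construction rests on an equivariant Kirby move, checked in two cases by sequences of diagrams. Simple connectivity is then obtained from a presentation with ten generators and thirteen relators, followed by an induction on the twists and a similar argument for the other parameter. We replace these steps by the following observations.
\begin{itemize}
\item The surgery link is a 4-plat. A single Rolfsen twist, given by a formula that commutes with $\tau$, lowers $n$ when applied at the top of the plat and lowers $m$ when applied at the bottom.
\item The link group is generated by two meridians, and the twisting circle is their commutator. Hence the fundamental group of the cobordism is both abelian and perfect.
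\end{itemize}
The family also extends to $m=0$, where it gives $S^3$. This yields $r_0(-Z_{m,n},\tau)=\infty$ without further Floer-theoretic input. We use no lemma proved in \cite{Muk}. From \cite{ADMT} we quote two general inequalities for $r_0$ and its finiteness for the Akbulut cork. The original proof depends on these three facts as well, and we do not reprove them.

Several ideas below come from earlier work. Comparing a cork with a known one through definite cobordisms is the method of \cite{DHM,ADMT}. Our twisting circle is the one used by Mukohara, and the twist is a closed form of the move in \cite[Theorem 4.2]{AKMR} and \cite[Lemma 3.5]{Muk}. Mukohara also notes, at the end of his computation, that commutativity of the group is enough. Analogous cobordisms between $1/k$-surgeries on a knot, and the definite fillings they give, appear in \cite{NST} and \cite[Section 2.2]{ADMT}. The Mazur link is well known to be a two-bridge link; see, for example, \cite{PX}. Our last step, on linear combinations, is the standard argument of \cite{NST} and \cite[Theorem 7.7]{ADMT}.

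\section{Definitions and background}

\subsection{Strong corks}

Manifolds are smooth and oriented, and homology spheres and balls are integral. A \emph{pair} $(Y,\tau)$ is a homology 3-sphere with an orientation-preserving involution.

\begin{definition}
A pair $(Y,\tau)$ is a \emph{strong cork} if $Y$ bounds a compact contractible 4-manifold, but $\tau$ extends to a diffeomorphism of no homology ball with boundary $Y$. An \emph{equivariant cobordism} from $(Y,\tau)$ to $(Y',\tau')$ is a 4-manifold $W$ with $\partial W=-Y\sqcup Y'$, together with a self-diffeomorphism restricting to $\tau$ and $\tau'$.
\end{definition}

These are the conventions of \cite{ADMT,Muk}. Pairs whose fixed sets are oriented circles have an equivariant connected sum, formed at fixed points and independent of which points are used. The orientations of the circles will play no role. For $a<0$, we write $aY$ for the sum of $|a|$ copies of $-Y$.

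\subsection{The surgery links}\label{sec:links}

Let $\sigma_1,\sigma_2,\sigma_3$ be the right-handed half twists generating the 4-strand braid group, and put $\delta=\sigma_1\sigma_3$. We read braids from top to bottom. The \emph{plat closure} joins strand 1 to strand 2 and strand 3 to strand 4, at both ends. For $m\ge0$ and $n\ge1$, let $L_{m,n}$ be the plat closure of
\begin{equation}\label{word}
\sigma_2^{2}\;\delta^{1-n}\;\sigma_2^{2}\;\delta^{-m}\;\sigma_2^{-2},
\end{equation}
shown in Figure~\ref{plat}. We call each factor $\sigma_2^{\pm2}$ a \emph{clasp}. The half-turn $\tau$ about the vertical axis exchanges the two components. Let $(Z_{m,n},\tau)$ be the result of $0$-surgery on both components, with the induced involution. Its fixed set is the axis, a circle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\foreach \x in {-1.5,-0.5,0.5,1.5} {\draw (\x,0)--(\x,4.6);}
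\foreach \x in {-1.5,0.5} {
  \draw (\x,4.6) arc (180:0:0.5);
  \draw (\x,0) arc (180:360:0.5);}
\draw[thin,dashed] (0,-0.8)--(0,5.4) node[above] {$\tau$};
\foreach \x/\y/\lab in {0/4.1/{2}, -1/3.2/{1-n}, 1/3.2/{1-n}, 0/2.3/{2}, -1/1.4/{-m}, 1/1.4/{-m}, 0/0.5/{-2}} {
  \draw[fill=white] (\x-0.75,\y-0.28) rectangle (\x+0.75,\y+0.28);
  \node at (\x,\y) {\small $\lab$};}
\node at (-1.85,2.3) {$0$};
\node at (1.85,2.3) {$0$};
\end{tikzpicture}
\caption{$(Z_{m,n},\tau)$. Each box counts right-handed half twists.}
\label{plat}
\end{figure}

\begin{remark}
In \cite{Muk} the link is specified by a picture. We obtained \eqref{word} from the twist boxes described there and from the Wirtinger presentation for $Z_{1,2}$ in \cite[Claim 3.10]{Muk}, which agrees with our diagram crossing by crossing. From top to bottom, the five factors of \eqref{word} give the relators numbered (1)--(2), (3)--(4), (5)--(6), (7)--(8), and (9)--(10) there, with $x_2$ in place of the misprinted $x_1$ in (5). The link $L_{1,1}$ is the Mazur link $C(4,2,-2)$, and $(Z_{1,1},\tau)$ is the boundary of the Akbulut cork.
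\end{remark}

Each component of $L_{m,n}$ has only one maximum, so it is unknotted. Orient the components so that $\tau$ respects the orientations. The two strands in each clasp are then parallel, and the linking number is $1+1-1=1$. Thus $Z_{m,n}$ is a homology sphere, and putting a dot on one component exhibits it as the boundary of a contractible Mazur manifold.

When $m=0$, the last two clasps cancel and $\delta^{1-n}$ untwists against the bottom of the plat. So $L_{0,n}$ is the Hopf link, and
\begin{equation}\label{sphere}
Z_{0,n}\cong S^3 .
\end{equation}

\section{Detecting strong corks}

\subsection{Instanton-theoretic methods}

Alfieri, Dai, Mallick, and Taniguchi assign to each pair an invariant $r_0(Y,\tau)\in(0,\infty]$. We omit $\tau$ from the notation.

\begin{theorem}[\cite{ADMT}]\label{rzero}
The invariant $r_0$ has the following properties.
\begin{enumerate}
\item[(a)] If $W$ is an equivariant negative-definite cobordism from $Y$ to $Y'$ with $H_1(W;\Z_2)=0$, then $r_0(Y)\le r_0(Y')$. The inequality is strict if $W$ is simply connected and $r_0(Y)<\infty$. If $\tau$ extends over a homology ball bounded by $Y$, then $r_0(Y)=\infty$.
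\item[(b)] An equivariant connected sum satisfies $r_0(Y\#Y')\ge\min\{r_0(Y),r_0(Y')\}$.
\item[(c)] The boundary $Z_{1,1}=S^3_{+1}(\overline{9}_{46})$ of the Akbulut cork satisfies $r_0(Z_{1,1})<\infty$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 1.1]{ADMT} and the discussion after it. Part (b) is the case $s=s'=0$ of the connected sum inequality of \cite{ADMT}; see Section 1.1.2 and Lemma 4.24 there. Part (c) is contained in \cite[Lemma 7.1]{ADMT}, and the two descriptions of the pair are identified in \cite[Theorem 4.2]{AKMR}. Every orientation-preserving diffeomorphism of $S^3$ extends over $B^4$ \cite{Cerf}, so (a) gives $r_0(S^3)=\infty$ for any involution.

\subsection{The cobordisms}

\begin{proposition}\label{cob}
For $m\ge0$ and $n\ge1$, each of $(Z_{m,n+1},\tau)$ and $(Z_{m+1,n},\tau)$ admits a simply-connected, equivariant, negative-definite cobordism to $(Z_{m,n},\tau)$.
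\end{proposition}

\begin{proof}
Let $L$ be $L_{m,n+1}$ or $L_{m+1,n}$, and let $Z$ be the corresponding surgery. The word for $L$ differs from \eqref{word} by one extra factor $\delta^{-1}$ next to an outermost clasp. Turning the plat upside down if necessary, we may assume that this clasp $\sigma_2^{\pm2}$ is at the top.

\smallskip
\emph{The twist.} Enclose the clasp in a horizontal solid cylinder $Q=[-2,2]\times D^2$, where $D^2\subset\C$, with positively oriented coordinates in which $\tau(t,w)=(-t,\bar w)$. Then $L\cap Q$ consists of two hooked hairpins. Strands 1 and 2 leave through the left end, and strands 3 and 4 leave through the right end. Draw the clasp as a double helix about the axis of $\tau$, inside $|t|<1$, and keep the strands straight for $|t|\ge1$. In this position each hairpin is invariant under the half-turn $(t,w)\mapsto(t,-w)$.

Thicken the side $[-2,2]\times\partial D^2$ outwards to a $\tau$-invariant solid torus $N$ disjoint from $L$, and let $c$ be its core. The unknot $c$ has linking number zero with both components of $L$. Choose a smooth nondecreasing function $\theta\colon[-2,2]\to[0,2\pi]$ with
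\[
\theta=0\ \text{near }{-2},\qquad \theta=\pi\ \text{on }[-1,1],\qquad \theta(-t)=2\pi-\theta(t).
\]
Define a diffeomorphism $h$ of $S^3\setminus\operatorname{int}N$ by
\[
h(t,w)=(t,e^{i\theta(t)}w)\quad\text{on }Q,
\]
and by the identity elsewhere. It commutes with $\tau$, because $e^{i\theta(-t)}=\overline{e^{i\theta(t)}}$.

The map $h$ is the right-handed Rolfsen twist about $c$ (see \cite[Section 5.3]{GS}). So it takes the slope $-1$ on $\partial N$ to the meridian, and it preserves the $0$-framings of $L$, since the linking numbers with $c$ vanish. It carries the clasp onto itself and adds a right-handed half twist on each side. In other words, it inserts a factor $\delta$, which cancels the extra $\delta^{-1}$. Hence $h(L)$ is equivariantly isotopic to $L_{m,n}$, and $h$ identifies $(-1)$-surgery on $c\subset Z$ with $Z_{m,n}$.

\smallskip
\emph{The handle.} Let $W$ be $Z\times[0,1]$ with a $(-1)$-framed 2-handle attached along $c$. It is a cobordism from $Z$ to $Z_{m,n}$. Its intersection form is $(-1)$, again because the linking numbers vanish. On $N\cong S^1\times D^2$ the involution $\tau$ is complex conjugation in both factors, so the same formula extends it over the handle $D^2\times D^2$.

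Since $h$ commutes with $\tau$, this extension agrees with the involution of $Z_{m,n}$ outside the solid torus that replaces $N$. Two diffeomorphisms of a solid torus that agree on the boundary are isotopic rel boundary. Inserting such an isotopy in a collar makes $W$ an equivariant cobordism.

\smallskip
\emph{The fundamental group.} As for any 4-plat, $\pi_1(S^3\setminus L)$ is generated by meridians $a$ and $b$ of the two top arcs. Choose them so that the meridians of the four strands above the clasp are $a^{-1},a,b,b^{-1}$. The clasp leaves the first of these alone and conjugates the second by $(ab)^{\pm1}$. The curve $c$ is isotopic in $S^3\setminus L$ to a loop around strands 1 and 2 just below the clasp. Up to conjugation and inversion, it therefore represents
\[
a^{-1}\,(ab)^{\pm1}\,a\,(ab)^{\mp1}.
\]
So in $\pi_1(W)=\pi_1(Z)/\langle\!\langle c\rangle\!\rangle$ the element $a$ commutes with $ab$, and hence with $b$. As $a$ and $b$ generate, $\pi_1(W)$ is abelian. It is then a quotient of $H_1(Z)=0$.
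\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
(1) Stack the cobordisms of Proposition~\ref{cob}. Gluing along homology spheres preserves simple connectivity and negative-definiteness. Note that this also works for $m=0$.

\smallskip
(2) By (1) and Theorem~\ref{rzero}(a) and (c), we have $r_0(Z_{m,n})\le r_0(Z_{1,1})<\infty$. So $\tau$ extends over no homology ball. Since $Z_{m,n}$ bounds a contractible manifold, it is a strong cork.

\smallskip
(3) Put $Y_i=Z_{m_i,n_i}$. By (1), (2), and the strict inequality in Theorem~\ref{rzero}(a),
\begin{equation}\label{dec}
r_0(Y_k)<\dots<r_0(Y_1)<\infty .
\end{equation}
By (1) and \eqref{sphere}, there is a simply-connected, equivariant, negative-definite cobordism from $Y_i$ to $S^3$. The same oriented manifold is a cobordism from $-S^3$ to $-Y_i$, so
\begin{equation}\label{neg}
r_0(-Y_i)=\infty .
\end{equation}

The sum $Y=a_1Y_1\#\cdots\#a_kY_k$ bounds a boundary connected sum of contractible manifolds. After discarding zero terms and possibly reversing the orientation of $Y$, we may assume that $a_k>0$. Then $Y=Y_k\#(-R)$, where $R$ is either $S^3$ or a sum of copies of $-Y_k$ and of $\pm Y_i$ with $i<k$. By \eqref{dec}, \eqref{neg}, and Theorem~\ref{rzero}(b),
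\[
r_0(R)>r_0(Y_k).
\]
Suppose that $\tau$ extends over a homology ball bounded by $Y$. Attach a 3-handle along the invariant sphere that splits off $Y_k$, and extend $\tau$ linearly over the handle. The result is an equivariant homology cobordism from $R$ to $Y_k$. Theorem~\ref{rzero}(a) now gives $r_0(R)\le r_0(Y_k)$, a contradiction.
\end{proof}

\begin{thebibliography}{AKMR15}

\bibitem[ADMT23]{ADMT} A.~Alfieri, I.~Dai, A.~Mallick, and M.~Taniguchi, \emph{Involutions and the Chern--Simons filtration in instanton Floer homology}, arXiv:2309.02309.

\bibitem[Akb91]{Akb} S.~Akbulut, \emph{A fake compact contractible 4-manifold}, J. Differential Geom. \textbf{33} (1991), 335--356.

\bibitem[AKMR15]{AKMR} D.~Auckly, H.~J. Kim, P.~Melvin, and D.~Ruberman, \emph{Stable isotopy in four dimensions}, J. London Math. Soc. (2) \textbf{91} (2015), 439--463.

\bibitem[Cer68]{Cerf} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math., vol.~53, Springer, 1968.

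\bibitem[DHM23]{DHM} I.~Dai, M.~Hedden, and A.~Mallick, \emph{Corks, involutions, and Heegaard Floer homology}, J. Eur. Math. Soc. \textbf{25} (2023), 2319--2389.

\bibitem[DMT26]{DMT} I.~Dai, A.~Mallick, and M.~Taniguchi, \emph{Exotic disks and singular instanton Floer homology}, arXiv:2606.05819.

\bibitem[GS99]{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math., vol.~20, Amer. Math. Soc., 1999.

\bibitem[HP20]{HP} K.~Hayden and L.~Piccirillo, \emph{New curiosities in the menagerie of corks}, arXiv:2005.08928.

\bibitem[LRS18]{LRS} J.~Lin, D.~Ruberman, and N.~Saveliev, \emph{On the Fr{\o}yshov invariant and monopole Lefschetz number}, arXiv:1802.07704.

\bibitem[Muk26]{Muk} T.~Mukohara, \emph{Strong corks derived from the Akbulut cork}, arXiv:2601.02230.

\bibitem[NST24]{NST} Y.~Nozaki, K.~Sato, and M.~Taniguchi, \emph{Filtered instanton Floer homology and the homology cobordism group}, J. Eur. Math. Soc. \textbf{26} (2024), 4699--4761.

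\bibitem[PX24]{PX} J.~Patwardhan and Z.~Xiao, \emph{Generalized Mazur patterns and immersed Heegaard Floer homology}, arXiv:2404.14578.

\bibitem[Tan16]{Tan} M.~Tange, \emph{Finite order corks}, arXiv:1601.07589.

\end{thebibliography}

\end{document}
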